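# Infinite packing measure of self-similar slices, by a maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orponen proved that, under mild hypotheses, almost every non-empty slice in a given direction of a planar self-similar set of dimension $s>1$ has packing dimension $s-1$ and infinite $(s-1)$-dimensional packing measure. We give a short proof of the full theorem. Beyond the basic properties of self-similar sets, it uses only the Lebesgue density theorem and Baire's theorem. An appendix gives an exact criterion and answers a question of Orponen.

## 1. Introduction

Let $\psi_j(x)=\rho_jx+v_j$, $1\le j\le q$, be maps of $\mathbb R^2$ with $0<\rho_j<1$, and let $K=\bigcup_j\psi_j(K)$ be their attractor. Assume that the sets $\psi_j(K)$ are pairwise disjoint and that $s=\dim_H K>1$. Let $\Pi$ be the orthogonal projection onto a line, identified with $\mathbb R$. Put
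$$\mu=\mathcal H^s|_K,\qquad X=\Pi(K),\qquad K_t=K\cap\Pi^{-1}\{t\},\qquad \phi_j(t)=\rho_jt+\Pi v_j .$$
Then $X=\bigcup_j\phi_j(X)$. We write $|\cdot|$ for Lebesgue measure on $\mathbb R$, and "a.e." refers to this measure.

**Theorem 1** (Orponen [O]). *Assume that*

- **(A)** *$\Pi_\sharp\mu$ is absolutely continuous, with density $f$;*
- **(B′)** *one of the points $\min X$, $\max X$ lies in $\phi_j(X)$ for only one $j$.*

*Then $\mathcal P^{s-1}(K_t)=\infty$ and $\dim_PK_t=s-1$ for a.e. $t\in X$.*

This is the stronger of the two forms in [O]. The other assumes that the $\phi_j$ have distinct fixed points. That implies (B′): since $\phi_j$ is increasing and maps $X$ into itself,
$$a\in\{\min X,\max X\}\ \text{ and }\ a\in\phi_j(X)\quad\Longrightarrow\quad\phi_j(a)=a. \tag{1}$$

### Previous work

Kempton [K] showed that typical slices have positive $\mathcal H^{s-1}$-measure exactly when $\Pi_\sharp\mu$ has a bounded density. For packing measure I know of two arguments.

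Orponen [O] constructs tall, mostly empty rectangles around $\mu$-typical points. He selects a disjoint family by the Vitali covering theorem, and integrates the resulting packings over sets obtained from the theorems of Egorov and Lebesgue.

Rapaport [R, §2.1] proved a sufficient condition that allows rotations and higher dimensions. In our setting it says that if (A) holds and $1/f\notin L^\infty(\Pi_\sharp\mu)$, then $\mathcal P^{s-1}(K_t)=\infty$ for $\Pi_\sharp\mu$-almost all $t$. He disintegrates $\mu$, computes the conditional measures of cylinders, and uses ergodicity to show that their lower densities vanish. He then applies the density theorem for packing measure.

To reach Theorem 1, both routes need two further results. One is the equivalence of $\Pi_\sharp\mu$ with Lebesgue measure on $X$ [PSS, Proposition 3.1]. The other is Falconer's upper bound for the packing dimension of slices [F, Lemma 5].

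### What is new

The proof below constructs neither rectangles nor measures on the slices, and it needs no recurrence or ergodicity. Its starting point is the packing that consists of a single disc.

The density satisfies $f=Lf$ for a positive operator $L$ that preserves integrals. The supremum $h(t)$ of the packing sums of $K_t$ satisfies $h\ge Lh$. A maximum principle, applied to $f$ and to $(f-\varepsilon h)^+$, then gives
$$0<f\le\varepsilon h\quad\text{a.e. on }X,\text{ for every }\varepsilon>0 .$$
This comparison replaces the main part of either earlier proof. The two further results are also proved along the way, in a few lines each.

Some ingredients are borrowed. Kempton [K] used the equation $f=Lf$ to study Hausdorff measures of fibres. The lemma below is in the spirit of the equivalence results of [MS, PSS]. Looking near an endpoint of $X$ is Orponen's idea, and the role of small values of $f$ was identified by Rapaport. Step 4 is the standard Baire argument, also used in [O], and Step 5 is a standard first-moment estimate.

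## 2. Notation

A *$\delta$-packing* of $E\subset\mathbb R^2$ is a finite family of disjoint closed discs with centres in $E$ and diameters in $(0,\delta]$. Let $P^\beta_\delta(E)$ be the supremum of $\sum(\operatorname{diam}B)^\beta$ over such families. As in [M, Chapter 5],
$$P^\beta=\lim_{\delta\downarrow0}P^\beta_\delta,\qquad \mathcal P^\beta(E)=\inf\Big\{\sum_{i=1}^\infty P^\beta(E_i):E=\bigcup_{i=1}^\infty E_i\Big\},$$
and $\dim_PE$ is the exponent at which $\mathcal P^\beta(E)$ jumps from $\infty$ to $0$. Finitely many disjoint closed discs stay disjoint when moved slightly, so $P^\beta_\delta(\overline E)=P^\beta_\delta(E)$.

For a word $w=j_1\cdots j_n$, put $\psi_w=\psi_{j_1}\circ\dots\circ\psi_{j_n}$, define $\phi_w$ likewise, and let $\rho_w=\rho_{j_1}\cdots\rho_{j_n}$. Since $\Pi\circ\psi_w=\phi_w\circ\Pi$,
$$K_t\cap\psi_w(K)=\psi_w\big(K_{\phi_w^{-1}(t)}\big). \tag{2}$$

By Hutchinson [H], $\sum_j\rho_j^s=1$, the measure $\mu$ is finite and non-zero, and $\mu=\sum_j\rho_j^s\,\psi_{j\sharp}\mu$. Put $\alpha=s-1>0$, and for $u:\mathbb R\to[0,\infty]$ define
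$$Lu(t)=\sum_j\rho_j^{\alpha}\,u\big(\phi_j^{-1}(t)\big).$$
A change of variables gives $\int Lu=\int u$ for measurable $u$. Projecting the equation for $\mu$ gives $f=Lf$ a.e. We take $f$ to be finite everywhere and zero off $X$. Note that (A) forces $|X|>0$.

## 3. Proof of Theorem 1

**Lemma** (maximum principle). *Let $u\ge0$ be integrable, with $u\le Lu$ a.e. Then either $u=0$ a.e., or $u>0$ a.e. on $X$.*

*Proof.* Since $\int Lu=\int u<\infty$, we have $u=Lu$ a.e. In particular $u\circ\phi_j\ge\rho_j^\alpha u$ a.e. So $U=\{u>0\}$ contains each $\phi_w(U)$, up to a null set.

Suppose $|U|>0$, and take a bounded interval $I\supset X$ with $|U\cap I|=c|I|>0$. Then $|U\cap\phi_w(I)|\ge c|\phi_w(I)|$ for all $w$. Every point of $X$ lies in arbitrarily short intervals $\phi_w(I)$, so none is a density point of $X\setminus U$. By the Lebesgue density theorem, $|X\setminus U|=0$. ∎

Fix $0<\delta<\min_{i\ne j}\operatorname{dist}(\psi_i(K),\psi_j(K))$, and set
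$$h(t)=P^\alpha_\delta(K_t)\in[0,\infty].$$

**Step 1: $h\ge\delta^\alpha$ on $X$, $h\ge Lh$, and $h$ is Borel.**

A single disc gives the first claim.

For the second, take a $\delta$-packing of each $K_{\phi_j^{-1}(t)}$ and apply $\psi_j$ to it. This multiplies its sum by $\rho_j^\alpha$. By (2) and the choice of $\delta$, the images together form a $\delta$-packing of $K_t$.

For the third, let $c\ge0$. Then $h(t)>c$ exactly when, for some $n$, there are $x_1,\dots,x_n\in K$ and $d_1,\dots,d_n\in(0,\delta]$ with
$$\Pi x_i=t,\qquad \|x_i-x_k\|>\tfrac12(d_i+d_k)\quad(i\ne k),\qquad \sum_i d_i^\alpha>c .$$
For each $n$ these conditions define a $\sigma$-compact set of tuples $(t,x,d)$. Hence $\{h>c\}$ is $\sigma$-compact.

**Step 2: $\operatorname{ess\,inf}_Xf=0$.**

Let $a$ be the endpoint in (B′), and say $a\in\phi_1(X)$. By (1), $\phi_1(a)=a$. Choose an open interval around $a$ that misses $\phi_j(X)$ for all $j\neq1$, and let $J$ be its intersection with $X$. Then $\phi_1(J)\subset J$. Also $|J|>0$, because $J\supset\phi_1^n(X)$ for large $n$.

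On $J$ only the first term of $Lf$ can be non-zero, so $f\circ\phi_1=\rho_1^\alpha f$ a.e. on $J$. Therefore
$$\operatorname{ess\,inf}_Jf\ \le\ \operatorname{ess\,inf}_{\phi_1(J)}f\ =\ \rho_1^\alpha\operatorname{ess\,inf}_Jf\ <\ \infty .$$
As $\rho_1^\alpha<1$, this essential infimum is $0$.

**Step 3: $h=\infty$ a.e. on $X$.**

Let $\varepsilon>0$ and $u=\max(f-\varepsilon h,0)$. Since $u\le f$, it is integrable. Since $f\le u+\varepsilon h$, Step 1 gives
$$f=Lf\le Lu+\varepsilon Lh\le Lu+\varepsilon h\quad\text{a.e.},$$
and so $u\le Lu$ a.e. Moreover, $u$ vanishes on $\{t\in X:f(t)\le\varepsilon\delta^\alpha\}$ by Step 1, and this set has positive measure by Step 2. The lemma yields $u=0$ a.e., that is, $f\le\varepsilon h$ a.e.

The lemma applied to $f$ itself shows that $f>0$ a.e. on $X$. Taking $\varepsilon=1/n$ for all $n$ proves the claim.

**Step 4: $\mathcal P^\alpha(K_t)=\infty$ for a.e. $t\in X$.**

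The set $N=\{t\in X:h(t)<\infty\}$ is null, and hence so is $\bigcup_w\phi_w(N)$. Take $t\in X$ outside this union, and let $K_t=\bigcup_{i=1}^\infty E_i$.

The set $K_t$ is compact and non-empty. By Baire's theorem, some $\overline{E_i}$ contains a neighbourhood in $K_t$ of some point $x\in K_t$. Thus $\overline{E_i}\supset K_t\cap\psi_w(K)$ for all sufficiently long $w$ with $x\in\psi_w(K)$. For these words $\phi_w^{-1}(t)\in X\setminus N$, so (2) gives
$$P^\alpha_{\rho_w\delta}(E_i)=P^\alpha_{\rho_w\delta}(\overline{E_i})\ge\rho_w^\alpha\,h\big(\phi_w^{-1}(t)\big)=\infty .$$
Since $\rho_w$ can be arbitrarily small, $P^\alpha(E_i)=\infty$. Hence $\mathcal P^\alpha(K_t)=\infty$, and in particular $\dim_PK_t\ge\alpha$.

**Step 5: $\dim_PK_t\le\alpha$ for a.e. $t$.**

To each disc $B$ of a $\delta$-packing of $K_t$, with centre $x$, assign the shortest word $w$ such that $x\in\psi_w(K)\subset B$. Then $t\in\phi_w(X)$, and different discs get different words. The word is non-empty, since $\delta<\operatorname{diam}K$. Deleting its last letter gives a piece of $K$ that contains $x$ and is not contained in $B$. So
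$$\operatorname{diam}B\le C\rho_w,\qquad\text{where } C=2\operatorname{diam}K/\min_j\rho_j. \tag{3}$$
For $\beta>\alpha$ we obtain
$$\mathcal P^\beta(K_t)\le P^\beta_\delta(K_t)\le C^\beta\sum_w\rho_w^\beta\,\mathbf 1_{\phi_w(X)}(t),$$
where the sum is over all words. The integral of the right side is
$$C^\beta|X|\sum_{n\ge0}\Big(\sum_j\rho_j^{\beta+1}\Big)^n,$$
which is finite because $\beta+1>s$. So $\dim_PK_t\le\beta$ for a.e. $t$. Letting $\beta\downarrow\alpha$ along a sequence completes the proof of Theorem 1. ∎

## Appendix. Two complements

Nothing here is needed for Theorem 1.

### An exact criterion

Hypothesis (B′) was used only in Step 2. The conclusion of that step, which is Rapaport's sufficient condition, is also necessary.

**Proposition 2.** *Assume (A), and let $m=\operatorname{ess\,inf}_Xf$. If $m=0$, then $\mathcal P^\alpha(K_t)=\infty$ for a.e. $t\in X$. If $m>0$, then $\mathcal P^\alpha(K_t)\le C^\alpha f(t)/m<\infty$ for a.e. $t$.*

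*Proof.* The case $m=0$ is Steps 1, 3 and 4. Let $m>0$. The measure $\Pi_\sharp(\mu|_{\psi_w(K)})$ has density $f_w=\rho_w^\alpha f\circ\phi_w^{-1}$, and $f_w\ge m\rho_w^\alpha$ a.e. on $\phi_w(X)$. So if $W$ is a finite set of words whose pieces $\psi_w(K)$ are disjoint, then
$$m\sum_{w\in W}\rho_w^\alpha\mathbf 1_{\phi_w(X)}\le\sum_{w\in W}f_w\le f\quad\text{a.e.}$$
There are countably many such $W$, and the words assigned to a packing in Step 5 form one of them. By (3), $h\le C^\alpha f/m$ a.e. Finally, $\mathcal P^\alpha(K_t)\le h(t)$. ∎

### Orponen's question

At the end of [O], Orponen asks whether $\mathcal P^{s-1}(K_t)=\infty$ can hold for a.e. $t\in X$ when $\Pi_\sharp\mu$ is singular. I know of no earlier answer. It can, even when $X$ is an interval. Category arguments for singular projections appear in [NPS, SV]. The additional point here is that the condition "$h=\infty$ a.e." is also generic.

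Let $K$ be the product of the middle-thirds Cantor set with itself, so that $s=\log4/\log3$. After normalisation, $\mu=\sigma\times\sigma$, where $\sigma$ is the Cantor measure. For $\lambda\in(\frac13,1)$, let $\Pi_\lambda(x,y)=x+\lambda y$, which is an orthogonal projection up to a scale factor. Put $\nu_\lambda=\Pi_{\lambda\sharp}\mu$, and let $h_\lambda$ be the corresponding function $h$, with $\delta=\frac14$.

The projected maps are $t\mapsto(t+2b)/3$ with $b\in\{0,\lambda,1,1+\lambda\}$. Their fixed points are distinct, and their images of $[0,1+\lambda]$ have union $[0,1+\lambda]$. So (B′) holds and $\Pi_\lambda(K)=[0,1+\lambda]$.

**Proposition 3.** *For a dense $G_\delta$ set of $\lambda\in(\frac13,1)$, the measure $\nu_\lambda$ is singular and $\mathcal P^{s-1}(K\cap\Pi_\lambda^{-1}\{t\})=\infty$ for a.e. $t\in[0,1+\lambda]$.*

*Proof.* Step 4 needs only that $h=\infty$ a.e. on $X$. By Baire's theorem, it therefore suffices to show that both
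$$G_1=\{\lambda:h_\lambda=\infty\text{ a.e. on }[0,1+\lambda]\},\qquad G_2=\{\lambda:\nu_\lambda\text{ is singular}\}$$
are dense $G_\delta$ sets.

*The set $G_1$.* Since $s>1$, Marstrand's projection theorem [M, Chapter 9] shows that $\nu_\lambda$ is absolutely continuous for a.e. $\lambda$. So $G_1$ is dense, by Step 3.

Let $\lambda_n\to\lambda$, and suppose $t$ is not an endpoint of any of the countably many intervals $\Pi_\lambda(\psi_w(K))$. Each piece $\psi_w(K)$ that meets $\Pi_\lambda^{-1}\{t\}$ then meets $\Pi_{\lambda_n}^{-1}\{t\}$ for large $n$. So any packing of $K\cap\Pi_\lambda^{-1}\{t\}$ can, for large $n$, be moved slightly to a packing of $K\cap\Pi_{\lambda_n}^{-1}\{t\}$. This gives $\liminf_n h_{\lambda_n}(t)\ge h_\lambda(t)$. By Fatou's lemma,
$$\Phi(\lambda)=\int_0^{1+\lambda}e^{-h_\lambda(t)}\,dt$$
is upper semicontinuous. Hence $G_1=\bigcap_n\{\Phi<1/n\}$ is a $G_\delta$ set.

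*The set $G_2$.* The measure $\nu_\lambda$ is singular exactly when, for each $n$, some open set $V$ has $|V|<1/n$ and $\nu_\lambda(V)>1-1/n$. Since $\lambda\mapsto\nu_\lambda(V)$ is lower semicontinuous, $G_2$ is a $G_\delta$ set.

For density, use $|\hat\sigma(\xi)|=\prod_{n\ge1}|\cos(2\pi\xi/3^n)|$. At an integer $p$ no factor vanishes, and $|\hat\sigma(3p)|=|\hat\sigma(p)|>0$. So for $\lambda=p/3^k$ and all $n\ge k$,
$$|\hat\nu_\lambda(3^n)|=|\hat\sigma(3^n)\,\hat\sigma(3^{n-k}p)|=|\hat\sigma(1)\,\hat\sigma(p)|>0 .$$
By the Riemann–Lebesgue lemma, $\nu_\lambda$ is not absolutely continuous. A self-similar measure is either absolutely continuous or singular [PSS, Proposition 3.1]. So $G_2$ contains every triadic rational in $(\frac13,1)$. ∎
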